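# The Relaying Gain of the Gaussian Relay Channel to Within a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within a constant factor, the rate that a relay adds to a Gaussian channel. The factor is uniform over all three link SNRs, provided the direct-link SNR exceeds a fixed positive level. The answer contains four scaling regimes that decode-forward and compress-forward miss. They are attained by a scheme in which analog forwarding makes the relay the better receiver for one component of the signal, which the relay then decodes and beamforms. When the relay and the receiver hear the sender equally well, the gain vanishes as the $3/4$ power of the relay-to-receiver SNR. In contrast, the Cover–El Gamal lower bound and linear relaying give at most a linear gain, for every input distribution and every blocklength. For this case we also prove a new upper bound, which exploits the strict causality of the relay and is asymptotically tighter than the Gaussian bound of El Gamal, Gohari and Nair. Our two bounds fix the coefficient of the $3/4$ power law to within $8.3\%$ whenever the direct link is at least 0 dB.

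## 1. Introduction

The relay channel of van der Meulen [1] is the smallest network in which one node helps another, and its scalar Gaussian version is the basic model of wireless cooperation. Cover and El Gamal [2] proved the cutset upper bound and introduced decode-forward, compress-forward, and a scheme that mixes the two; see [3, Ch. 16]. Later lower bounds include linear relaying [4] and backward-decoding variants of the mixed scheme [5]. The capacity remains unknown. A recently proposed formula for the general relay channel [6] was refuted in [7].

The Gaussian capacity is known to within half a bit [8], [9] and to within a factor of two [10]. Neither approximation says how much the relay contributes, since its contribution can be far smaller than the error. On the converse side, the cutset bound was improved for orthogonal receiver components in [11]–[13]. For the Gaussian relay channel itself it was improved by Gohari and Nair [14], and further by El Gamal, Gohari and Nair [15]. These results leave open whether the remaining gap is due to the upper bounds or to the coding schemes.

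We show that, in order of magnitude, it is due to the schemes. We give a new scheme and prove that, together with decode-forward and compress-forward, it attains a constant fraction of the gain allowed by [15]. We then sharpen the converse in the case of equal source links, where the earlier schemes lose an unbounded factor.

Several ingredients come from earlier work. Two-slot amplify-forward appears in [4]. Partial decode-forward was combined with an instantaneous relay map in [16], and periodic relay maps were studied in [17]. Partial decode-forward is known to be useful for multiple-antenna relays [10], and our scheme creates such a vector channel out of a scalar one. The first step of our converse uses the regularity of Gaussian mixture densities, in the spirit of Polyanskiy and Wu [18].

**Organization of the paper and summary of the results.** Section 2 states the results and Section 3 proves them.

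- **Section 2.1.** Theorem 1 is the new lower bound.
- **Section 2.2.** Theorem 2, our main result, gives the relaying gain to within a constant factor. Its converse half is deduced from the bound of [15], which we recall as Theorem 3.
- **Section 2.3.** For equal source links, Theorem 4 is the new upper bound and Theorem 5 is the $3/4$ power law. Proposition 1 shows that the earlier lower bounds gain only a linear amount.

## 2. Definitions and statement of the results

Logarithms are natural and $\mathsf C(x)=\frac12\ln(1+x)$. For a random vector $V$ we write $\|V\|=(\mathrm E|V|^2)^{1/2}$. We denote the sender–relay, sender–receiver and relay–receiver SNRs, all positive, by
$$A=S_{12},\qquad S=S_{13},\qquad B=S_{23}.$$
After scaling the inputs, the Gaussian relay channel is
$$Y_{\rm r}=aX+Z_{\rm r},\qquad Y=X+X_{\rm r}+Z,\qquad a=\sqrt{A/S},$$
where $Z$ and $Z_{\rm r}$ are independent $\mathcal N(0,1)$ noises. Codes and the capacity $C$ are defined as in [3]. The relay symbol $X_{{\rm r}i}$ is a function of $Y_{\rm r}^{i-1}$, and the power constraints are $\|X^n\|^2\le nS$ and $\|X_{\rm r}^n\|^2\le nB$. The capacity is nondecreasing in $A$, because the relay can add noise to its observation. The *relaying gain* is
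$$G=C-\mathsf C(S)\ge 0 .$$

We use the cutset, decode-forward and compress-forward bounds [2], [3]:
$$C\le\max_{0\le\rho\le1}\min\big\{\mathsf C(S+B+2\rho\sqrt{SB}),\ \mathsf C((1-\rho^2)(A+S))\big\},\tag{1}$$
$$C\ge\max_{0\le\rho\le1}\min\big\{\mathsf C(S+B+2\rho\sqrt{SB}),\ \mathsf C((1-\rho^2)A)\big\},\tag{2}$$
$$C\ge \mathsf C\Big(S+\frac{AB}{1+A+S+B}\Big).\tag{3}$$
We also use the partial decode-forward bound [2], [3, Ch. 16]. On any memoryless relay channel, block Markov coding achieves
$$\min\{I(X,X_{\rm r};Y),\ I(U;Y_{\rm r}|X_{\rm r})+I(X;Y|X_{\rm r},U)\}\tag{4}$$
for every law of $(U,X,X_{\rm r})$ that meets the input constraints.

### 2.1. A lower bound with analog forwarding

**Theorem 1.** *Let $A\le S$ and $0<P\le S$. Let $(K,U,X_1,X_2)$ be independent of the noises, with $X_1\sim\mathcal N(0,P)$ and $\mathrm EX_2^2\le S$. For a measurable function $f$, put*
$$Y_{{\rm r}j}=aX_j+Z_{{\rm r}j}\ \ (j=1,2),\qquad Y_1=X_1+Z_1,\qquad Y_2=X_2+f(K,Y_{{\rm r}1})+Z_2 .$$
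*If $\mathrm Ef(K,Y_{{\rm r}1})^2\le 2B$, then*
$$2C\ge \mathsf C(A)-\mathsf C(a^2P)+\min\{R_1,R_2\},$$
*where, with bold letters denoting pairs,*
$$R_1=I(\mathbf X,K;\mathbf Y),\qquad R_2=I(\mathbf X;\mathbf Y_{\rm r}|K)+\big[I(\mathbf X;\mathbf Y|K,U)-I(\mathbf X;\mathbf Y_{\rm r}|K,U)\big].$$

The proof is given in Section 3.1.

*Remark 1.* To see why the bound helps, take $A=S$ and let the relay forward $dY_{{\rm r}1}$, with $d$ small. The receiver then sees the direction $(1,1)$ with power gain about $1+d$, and the direction $(1,-1)$ with power gain about $1-d$. The relay sees both with gain $1$. So the relay can decode the $(1,-1)$ component at a rate that exceeds the receiver's by order $d$, while the forwarded noise costs only order $d^2$. This surplus is known to both the sender and the relay. Beamforming turns a surplus $r$ into a gain of order $\sqrt{rB/S}$.

*Remark 2.* The improvement is not confined to small $B$. Let $A=S=B=P=1$, let $K,X_1,X_2$ be i.i.d. $\mathcal N(0,1)$, and take $f=\frac{\sqrt{10}}3K+\frac23Y_{{\rm r}1}$. Given $K$, the channel from $\mathbf X$ to $\mathbf Y$ has eigen-SNRs $1\pm2/\sqrt{13}$. Let $U$ be the component of $\mathbf X$ along the weaker direction. Then $R_1=\frac12\ln\frac{68}{13}$ and $R_2=\frac12\ln(4+4/\sqrt{13})$, so $C>0.4077$. Bounds (2) and (3) give $0.3466$ and $0.4055$.

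### 2.2. The relaying gain to within a constant factor

Define
$$t=\frac BS,\qquad \delta_+=\Big(1-\frac SA\Big)^+,\qquad \delta_-=\Big(1-\frac AS\Big)^+,\qquad r=\min\Big\{t^{1/3},\ \sqrt B,\ \frac{t}{\delta_-^2},\ \frac B{\delta_-}\Big\},$$
where the last two entries are $+\infty$ if $\delta_-=0$. Let
$$\Gamma=\begin{cases}\sqrt{t\delta_+}+(1-\delta_-)\sqrt{tr},& t\le1,\\[2pt] \min\{A,B\}/S,&t>1.\end{cases}$$

**Theorem 2.** *For every $s_0\in(0,1]$ there are constants $c_1,c_2>0$ such that, for all $S\ge s_0$ and all $A,B>0$,*
$$\mathsf C(S)+\mathsf C(c_1\Gamma)\ \le\ C\ \le\ \mathsf C(S)+\mathsf C(c_2\Gamma).$$
*In particular, $G$ is within a constant factor of $\mathsf C(\Gamma)$.*

The proof is given in Section 3.2. The regimes are as follows.

| Regime | Order of $\Gamma$ | Attained by |
|---|---|---|
| $t>1$ | $\min\{A,B\}/S$ | compress-forward |
| $t\le1$, $A\le S/2$ | $AB/S^2$ | compress-forward |
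| $t\le1$, $\delta_+\ge r$ | $\sqrt{t\delta_+}$ | decode-forward |
| otherwise | $\min\{t^{2/3},\ B^{3/4}/\sqrt S,\ t/\delta_-,\ B/\sqrt{S\delta_-}\}$ | Theorem 1, with time sharing, or compress-forward when $\Gamma\asymp t$ |

In the last row with $A\le S$, bound (2) gives no gain and (3) gives a gain of order $t$. Each of the four entries can be the minimum while exceeding $t$ by an unbounded factor.

The converse rests on the following result, restated in our notation.

**Theorem 3** (El Gamal, Gohari and Nair [15, Theorem 2]). *There exist $\rho\in[-1,1]$, $\mu,\nu\in[0,1]$ and $\sigma$, with $(1-\mu)(1-\nu)\ge\sigma^2\mu\nu$, such that the following holds. Put $A'=(1-\rho^2)A$, $S'=(1-\rho^2)S$ and $N=1+S+B+2\rho\sqrt{SB}$, and let $\lambda$ be the larger root of*
$$\big((1+A)\lambda-N\big)(\lambda-1)=\lambda BA'.\tag{5}$$
*Then $e^{2C}\le(1+A')\,\nu(1-\sigma^2)\,T$, where*
$$T=\frac{1+\mu S'}{\nu+\mu A'+2\sigma\sqrt{\mu\nu A'}}=\min\Big\{\frac N{1+A'},\ \lambda\Big\}.$$

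*Remark 3.* Our proof shows that Theorem 3, together with (1), overestimates the gain by at most a constant factor when $S\ge s_0$. The cutset bound alone does not have this property. For $A=S$ and small $t$, it allows a gain of order $\sqrt t$.

### 2.3. Equal source links

In this subsection $A=S$ and $s=S/(1+S)$.

**Theorem 4.** *If $A=S$, then*
$$C\le\max_{0\le\rho\le1}\min\Big\{\mathsf C(S+B+2\rho\sqrt{SB}),\ \ \mathsf C((1-\rho^2)S)+\frac{\sqrt2-1}{2}\sqrt{sB}+\frac{\rho\sqrt{SB}}{1+S}+\frac B2\Big\}.$$

*Outline of the proof.* The receiver can learn more than the relay only if the relay signal correlates with the score function of the output density. We bound this correlation in two ways, once through the part of the relay signal that the codeword determines and once through the part driven by the relay's noise. The second part is strictly causal, whereas the score is a gradient. At most half the energy of a centered gradient field is visible to a strictly causal field. The details are in Section 3.3.

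**Theorem 5.** *Fix $A=S>0$. Put $g(S)=S^{1/4}(1+S)^{-3/4}$ and $P=\min\{1,S\}$. Then*
$$\Big(\frac{P}{2(1+P)^2}\Big)^{1/4}\le\ \liminf_{B\to0}\frac{G}{g(S)B^{3/4}}\ \le\ \limsup_{B\to0}\frac{G}{g(S)B^{3/4}}\ \le\sqrt{\sqrt2-1}.$$
*For $S\ge1$ the two constants are $2^{-3/4}=0.594\ldots$ and $0.643\ldots$*

The proof is given in Section 3.4. Remark 5 there shows that Theorem 3 cannot give an upper constant below $1$. Hence Theorem 4 is strictly tighter than Theorem 3 for all small $B$.

We now compare with the earlier lower bounds. The mixed scheme [2, Theorem 7], which contains partial decode-forward and compress-forward, achieves
$$\min\big\{I(U;Y_{\rm r}|V,X_{\rm r})+I(X;Y,\hat Y|U,X_{\rm r}),\ \ I(X,X_{\rm r};Y)-I(\hat Y;Y_{\rm r}|U,X,X_{\rm r},Y)\big\}\tag{6}$$
for laws $p(v)p(u|v)p(x|u)p(x_{\rm r}|v)p(\hat y|u,x_{\rm r},y_{\rm r})$ that satisfy $I(\hat Y;Y_{\rm r}|U,X_{\rm r},Y)\le I(X_{\rm r};Y|V)$. Linear relaying [4] uses $X_{\rm r}^n=DY_{\rm r}^n$, with $D$ strictly lower triangular.

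**Proposition 1.** *Let $A=S$.*

(a) *For every $k$ and all admissible laws, (6) applied to the $k$-fold extension of the channel gives at most $\mathsf C(S)+\mathsf C(B)$ per channel use.*

(b) *For every $n$, $D$ and input law, linear relaying gives at most $\mathsf C(S)+3B/2$ per channel use.*

The proof is given in Section 3.5. Thus, as $B\to0$, these schemes obtain only a fraction $O(B^{1/4})$ of the relaying gain.

*Remark 4.* Let $A=S=1$ and $B=0.01$. Formulas (16) and (17) below, with $P=1$, $d=0.1$ and $\varepsilon=0.31$, give $G\ge0.0067$. This is eight times the gain $0.00083$ of (3), and it exceeds the ceiling $\mathsf C(B)<0.005$ of Proposition 1(a).

## 3. Proofs of the results

### 3.1. Proof of Theorem 1

First let $P=S$. Group the channel uses into pairs. The relay is silent in the first slot of each pair. In the second slot it sends $f(k,y_{{\rm r}1})$, where the symbol $k$ is chosen from its observations in earlier pairs. This defines a memoryless relay channel with inputs $\mathbf x,k$ and outputs $\mathbf y_{\rm r},\mathbf y$. Since
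$$I(U;\mathbf Y_{\rm r}|K)=I(\mathbf X;\mathbf Y_{\rm r}|K)-I(\mathbf X;\mathbf Y_{\rm r}|K,U),$$
bound (4) gives the rate $\min\{R_1,R_2\}$ per pair.

In the random code behind (4), the transmitted $(\mathbf X,K)$ are i.i.d. with the given law, apart from relay decoding errors. Hence the energies per pair converge in probability to at most $2S$ and $2B$. Pad the code with an arbitrarily small fraction of idle uses, and let a node fall silent if it would exceed its energy budget. This event has vanishing probability.

Now let $P<S$. In the block Markov code, the relay's $k$-codeword is fixed at the start of each block. We may therefore send all first-slot symbols of a block before its second-slot symbols. Add to the first-slot symbols a codeword from an independent $\mathcal N(0,S-P)$ codebook.

In the random ensemble, the symbols $X_1$ are i.i.d. $\mathcal N(0,P)$ and the relay is silent during them. So the added codeword reaches the relay through a Gaussian channel of capacity
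$$\mathsf C\Big(\frac{a^2(S-P)}{1+a^2P}\Big)=\mathsf C(A)-\mathsf C(a^2P).$$
Since $a\le1$, it reaches the receiver through a channel that is no worse. At any smaller rate, both nodes decode and subtract it before the second half of the block. What remains is the channel on pairs treated above. ∎

### 3.2. Proof of Theorem 2

Put $y=e^{2G}-1$, $\tau=s_0/2$ and $s=S/(1+S)$, so that $s\ge\tau$. Constants hidden in $\lesssim$ and $\gtrsim$ depend only on $s_0$. We must show $\Gamma\lesssim y\lesssim\Gamma$. Checking the four entries of $r$ gives
$$s_0t\le r\le1\qquad\text{when }t\le1.\tag{7}$$

**Achievability.** The main step is the following evaluation of Theorem 1.

**Lemma 1.** *Let $A\le S$ and $\gamma=\tau/100$. If $0<\beta\le\gamma$, $\delta_-\le\gamma\beta$ and $\beta^2\le B$, then*
$$G\ge\tfrac14\min\big\{\gamma\beta,\ \tau\sqrt{\gamma\beta t}-\beta^2\big\}.$$

*Proof.* Let $P=S$, $\rho=\sqrt{\gamma\beta}$ and $S'=(1-\rho^2)S$, and note that $S'\ge\tau$. Take independent centered Gaussians $K,W_1,W_2,T_1,T_2$ with variances $1,\ S-\tau,\ S'-\tau,\ \tau,\ \tau$. Set
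$$X_1=W_1+T_1,\qquad X_2=\rho\sqrt S\,K+W_2+T_2,\qquad f=\sqrt B\,K+\beta\sin Y_{{\rm r}1}.$$
Then $\mathrm Ef^2\le B+\beta^2\le2B$. Let $\chi\in\{\pm1\}$ be the sign of $\cos(aW_1)$, and define
$$T_\pm=(T_1\pm\chi T_2)/\sqrt2,\qquad U=(W_1,W_2,T_-).$$
The variable $T_+\sim\mathcal N(0,\tau)$ is independent of $(K,U)$. Given $(K,U)$, the input $\mathbf X$ is a known vector plus $T_+(1,\chi)/\sqrt2$. Hence
$$I(\mathbf X;\mathbf Y_{\rm r}|K)=\mathsf C(A)+\mathsf C(a^2S'),\qquad I(\mathbf X;\mathbf Y_{\rm r}|K,U)=\mathsf C(a^2\tau)\le\mathsf C(\tau).$$

Subtract the known terms from $\mathbf Y$ and project onto $(1,\chi)/\sqrt2$. This yields
$$\tilde Y=T_++\beta\xi+\tilde Z,\qquad \xi=\chi\sin(Y_{{\rm r}1})/\sqrt2,$$
where $\tilde Z\sim\mathcal N(0,1)$ is independent of $(T_+,\xi)$ and $\mathrm E\xi^2\le\frac12$. Gaussian integration by parts, conditionally on $W_1$, gives
$$\kappa:=\mathrm E[T_+\xi]=\frac{a\tau}2e^{-(1+a^2\tau)/2}\,\mathrm E|\cos(aW_1)|\ge\frac\tau{12}.$$
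Here we used $\frac12\le a^2\le1$, $\tau\le\frac12$ and $\mathrm E|\cos(aW_1)|\ge\mathrm E\cos^2(aW_1)\ge\frac12$.

The best linear estimate of $T_+$ from $\tilde Y$ has mean square error
$$\frac{\tau+\tau\beta^2\mathrm E\xi^2-\beta^2\kappa^2}{1+\tau+2\beta\kappa+\beta^2\mathrm E\xi^2}\le\frac{\tau(1+\beta^2/2)}{1+\tau+2\beta\kappa}.$$
Therefore
$$I(\mathbf X;\mathbf Y|K,U)\ge I(T_+;\tilde Y)\ge\mathsf C(\tau)+\tfrac12\ln\Big(1+\frac{\tau\beta}9\Big)-\frac{\beta^2}4\ge\mathsf C(\tau)+5\gamma\beta-\frac{\beta^2}4 .$$
Since $\frac12\ln(1-x)\ge-x$ on $[0,\frac12]$, we have $\mathsf C(A)\ge\mathsf C(S)-\delta_-$ and $\mathsf C(a^2S')\ge\mathsf C(S)-\delta_--\rho^2$. Thus
$$R_2\ge2\mathsf C(S)+5\gamma\beta-\beta^2/4-2\delta_--\rho^2\ge2\mathsf C(S)+\gamma\beta .$$

For $R_1$, let $\Sigma=X_2+\sqrt BK$. This variable is Gaussian with variance $M=S+B+2\rho\sqrt{SB}$. It is independent of $X_1$ and of the noise $\beta\sin Y_{{\rm r}1}+Z_2$, whose variance is at most $1+\beta^2$. Gaussian noise is the worst noise for a Gaussian input, so
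$$R_1\ge I(X_1;Y_1)+I(\Sigma;Y_2)\ge\mathsf C(S)+\mathsf C\Big(\frac M{1+\beta^2}\Big)\ge2\mathsf C(S)+\tfrac12\ln(1+2\tau\rho\sqrt t)-\frac{\beta^2}2 .$$
If $2\tau\rho\sqrt t\le1$, the excess over $2\mathsf C(S)$ is at least $\frac12(\tau\rho\sqrt t-\beta^2)$. Otherwise it exceeds $\gamma\beta$. Theorem 1 now gives the claim. ∎

We next cover all parameter values. Bound (3) gives
$$y\gtrsim \frac{AB}{S(A+S+B)}.$$
For $t>1$, this is at least $\Gamma/3$. For $t\le1$, it gives, with monotonicity in $A$,
$$y\gtrsim(1-\delta_-)t.\tag{8}$$

Assume $t\le1$ from now on. If $A>S$, bound (2) with $\rho^2=\delta_+/2$ gives $y\gtrsim\min\{\delta_+,\sqrt{t\delta_+}\}$. When $\delta_+<t$, we have $\sqrt{t\delta_+}<t$ and (8) applies. So in all cases $y\gtrsim\sqrt{t\delta_+}$.

It remains to show $y\gtrsim(1-\delta_-)\sqrt{tr}$. By monotonicity we may assume $A\le S$. If $\delta_->\gamma^2$, then $r\lesssim t$ and (8) suffices.

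Suppose $\delta_-\le\gamma^2$. Put
$$\theta=\tau^2\gamma^3/4,\qquad\beta=\max\{\theta r,\ \delta_-/\gamma\},\qquad\alpha=\theta r/\beta\in(0,1].$$
Then $\beta\le\gamma$ and $\delta_-\le\gamma\beta$. By the definition of $r$, both $r^2$ and $r\delta_-$ are at most $\min\{B,\sqrt{tr}\}$. Hence
$$\alpha\beta^2=\theta r\beta\le\frac\theta\gamma\min\{B,\sqrt{tr}\}.$$
Use Lemma 1 for a fraction $\alpha$ of the time, with relay power $B/\alpha\ge\beta^2$. Use direct transmission for the rest. Since $\tau\sqrt{\gamma\theta}=2\theta/\gamma$, we obtain
$$G\ge\tfrac14\min\big\{\gamma\theta r,\ \tau\sqrt{\gamma\theta tr}-\alpha\beta^2\big\}\ge\tfrac14\min\Big\{\gamma\theta r,\ \frac\theta\gamma\sqrt{tr}\Big\}.$$
By (7), the right side is $\gtrsim\sqrt{tr}$. As $y\ge2G$, achievability follows.

**Converse.** We first extract four inequalities from Theorem 3.

**Lemma 2.** *With $\rho,A',\lambda$ as in Theorem 3 and $u=t+2|\rho|\sqrt t$, there is an $\eta\in[0,1)$ such that*
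$$y+\eta\le u,\tag{9}$$
$$(1+y)(1+S)\le(1+\sqrt\eta)\big(1+(1-\rho^2)\max\{A,S\}\big),\tag{10}$$
$$y+s\rho^2\le k\eta\quad\text{if }A<S,\text{ where }k=\frac A{S-A},\tag{11}$$
$$(1+y)(1+S)\le(1+A')\lambda.\tag{12}$$

*Proof.* Let $w=\sigma\sqrt\nu$ and $\eta=1-\nu(1-\sigma^2)$. The constraint of Theorem 3 becomes $w^2\le(1-\mu)\eta$, and its conclusion reads
$$(1+y)(1+S)\le\Phi:=(1+A')(1-\eta)T,\qquad T=\frac{1+\mu S'}{(\sqrt{\mu A'}+w)^2+1-\eta}.$$
Since $\Phi>1$, we have $\eta<1$ and $|\rho|<1$. The bounds $(1+A')T\le N\le(1+S)(1+u)$ give (9), and $T\le\lambda$ gives (12).

If $\eta=0$, then $w=0$ and $\Phi\le1+\max\{A',S'\}$, which gives (10) and (11). So let $\eta>0$, and take any $\omega\in(\eta,1)$. Use the inequality
$$(x+w)^2\ge(1-\omega)x^2-(1/\omega-1)w^2 .$$
It shows that the denominator of $T$ is at least
$$\mu\big[(1-\omega)A'+1-\eta\big]+(1-\mu)(1-\eta/\omega).$$
The numerator equals $\mu(1+S')+(1-\mu)$. Hence
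$$\Phi\le(1+A')(1-\eta)\max\Big\{\frac{1+S'}{(1-\omega)A'+1-\eta},\ \frac1{1-\eta/\omega}\Big\}.$$

With $\omega=\sqrt\eta$, the right side is at most $(1+\sqrt\eta)(1+\max\{A',S'\})$. This is (10).

If $A<S$, let $q=(1+S')/(1+A')>1$ and $\omega=\eta q/(q-1+\eta)$. After multiplication by the prefactor, the second entry of the maximum equals $1+S'$. The first equals
$$(1+S')\Big(1+\frac{\eta A'}{S'-A'+\eta}\Big)\le(1+S')(1+k\eta).$$
Thus $1+y\le(1-s\rho^2)(1+k\eta)$, which implies (11). ∎

Three cases are now immediate.

- If $t>1$, then (1) gives $e^{2C}\le1+S+\min\{A,3B\}$, so $y\le3\Gamma$.
- If $t\le1$ and $A\ge2S$, then (9) gives $y\le3\sqrt t\lesssim\sqrt{t\delta_+}$.
- If $t\le1$ and $A\le S/2$, then $k\le2a^2\le1$. By (9) and (11), $y\le ku-s\rho^2\le kt+k^2t/s\lesssim a^2t$. This is $\lesssim\Gamma$ by (7).

There remains the case $t\le1$ and $S/2\le A\le2S$. By (7) and (9), it suffices to prove
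$$\rho^2\lesssim\delta_++r.\tag{13}$$
This is clear if $|\rho|\le12\sqrt t/s$. Otherwise
$$\eta\le u\le3|\rho|\sqrt t\le s\rho^2/4 .$$
We treat the entries of $r$ in turn, using $y\ge0$ and $\max\{A,S\}\le S(1+2\delta_+)$.

*The entry $t^{1/3}$.* Inequality (10) gives $1\le(1+\sqrt\eta)(1+2\delta_+-s\rho^2)$. Therefore
$$s\rho^2\le2\delta_++\sqrt\eta\le2\delta_++(3|\rho|\sqrt t)^{1/2},$$
and so $\rho^2\lesssim\delta_++t^{1/3}$.

*The entry $t/\delta_-^2$.* If $A<S$, inequality (11) gives $s\rho^2\le3|\rho|\sqrt t/\delta_-$. Hence $\rho^2\lesssim t/\delta_-^2$.

*The entries $\sqrt B$ and $B/\delta_-$.* These matter only when $B\le1$. Put
$$m=\max\Big\{1,\frac N{1+A}\Big\}\le8,\qquad\Delta=\Big|\frac N{1+A}-1\Big|,\qquad x=\lambda-m\ge0 .$$
Equation (5) gives $x(x+\Delta)\le\lambda B\le(8+x)B$. Hence $x\le4\sqrt B$ and $x\Delta\le12B$.

Suppose $A<S$ and $\sqrt B\le\delta_-\sqrt{s_0}/4$. Then $N-1-A\ge S\delta_--2\sqrt{SB}\ge S\delta_-/2$, so $\Delta\ge s\delta_-/2$ and $x\lesssim B/\delta_-$. If instead $\sqrt B>\delta_-\sqrt{s_0}/4$, the same estimate follows from $x\le4\sqrt B$. Thus
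$$x\lesssim\min\{\sqrt B,\ B/\delta_-\}.$$
Finally, (12) gives
$$1\le\frac{1+A'}{1+A}\cdot\frac{(1+A)(m+x)}{1+S}\le\Big(1-\frac{s\rho^2}2\Big)(1+2\delta_++u+2x).$$
So $s\rho^2/2\le2\delta_++u+2x$. Since $u\le s\rho^2/4$, we get $\rho^2\lesssim\delta_++x$. This proves (13) and the theorem. ∎

### 3.3. Proof of Theorem 4

Fix a code of length $n$. In this proof $X,Y,Y_{\rm r},Z,Z_{\rm r}$ are $n$-vectors, and $F=X_{\rm r}^n$. By Fano's inequality it suffices to bound $I(X;Y)/n$. Since $Z$ is independent of $(X,F)$, we have $I(X;Y)\le h(Y)-h(Z)$.

Define $\rho\in[0,1]$ by
$$n\rho^2S=\sum_i\mathrm E\big(\mathrm E[X_i|Y_{\rm r}^{i-1}]\big)^2 .$$
The chain rule and the Gaussian maximum entropy bound give the first inequality below. The second follows from Cauchy–Schwarz, because $F_i$ is a function of $Y_{\rm r}^{i-1}$:
$$I(X;Y_{\rm r})\le n\mathsf C((1-\rho^2)S),\qquad\mathrm E\langle F,X\rangle\le n\rho\sqrt{SB}.\tag{14}$$
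The second inequality yields $I(X;Y)\le n\mathsf C(S+B+2\rho\sqrt{SB})$, which is the first term of the bound.

**Reduction to a correlation.** Let $Y_0=X+Z$, so that $Y=Y_0+F$. The vectors $Y_0$ and $Y_{\rm r}$ have the same density $p$, a finite Gaussian mixture. Put $\varphi=-\ln p$ and $\psi=\nabla\varphi$. Direct differentiation gives
$$\psi(y)=\mathrm E[Z|Y_0=y]=\mathrm E[Z_{\rm r}|Y_{\rm r}=y],\qquad\nabla^2\varphi(y)=I-\mathrm{Cov}(X|Y_0=y)\preceq I .$$
By Gibbs' inequality and Taylor's theorem,
$$h(Y)\le\mathrm E\varphi(Y_0+F)\le h(Y_{\rm r})+\Xi+nB/2,\qquad\text{where }\Xi=\mathrm E\langle F,\psi(Y_0)\rangle .$$
Hence
$$I(X;Y)\le I(X;Y_{\rm r})+\Xi+nB/2.\tag{15}$$

Write $\bar F=\mathrm E[F|X]$, $\tilde F=F-\bar F$ and $\bar\psi=\mathrm E[\psi(Y_0)|X]=\mathrm E[\psi(Y_{\rm r})|X]$. Given $X$, the vectors $F$ and $Y_0$ are independent, so $\Xi=\mathrm E\langle\bar F,\bar\psi\rangle$.

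Let $J=\|\psi(Y_{\rm r})\|^2/n$. Since $\psi(Y_{\rm r})=\mathrm E[Z_{\rm r}|Y_{\rm r}]$, we have
$$\mathrm E\langle\psi(Y_{\rm r}),Z_{\rm r}\rangle=nJ,\qquad\mathrm E\langle\psi(Y_{\rm r}),Y_{\rm r}\rangle=n,\qquad\mathrm E\langle\bar\psi,X\rangle=n(1-J).$$
Moreover $J\le1$ by Jensen's inequality, and $J\ge1/(1+S)$ by Cauchy–Schwarz applied to the middle identity.

**First estimate.** Let $c=(1-J)/S\in[0,1/(1+S)]$ and $\ell_1=\|\bar\psi-cX\|$. Then
$$\ell_1^2\le\|\bar\psi\|^2-n(1-J)^2/S .$$
Put $\Theta=n\rho\sqrt{SB}/(1+S)$. By (14),
$$\Xi=\mathrm E\langle\bar F,\bar\psi-cX\rangle+c\,\mathrm E\langle F,X\rangle\le\|\bar F\|\,\ell_1+\Theta .$$

**Second estimate.** The vector $F$ is a function of $Y_{\rm r}$, and $F_i$ is independent of $Z_{{\rm r}i}$. Therefore
$$\mathrm E\langle F,\psi(Y_{\rm r})\rangle=\mathrm E\langle F,Z_{\rm r}\rangle=0,\qquad\mathrm E\langle\tilde F,Z_{\rm r}\rangle=0 .$$
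Splitting the first expectation into its conditional mean and fluctuation given $X$, we get
$$\Xi=-\mathrm E\langle\tilde F,H\rangle,\qquad H=\psi(Y_{\rm r})-\bar\psi-JZ_{\rm r}.$$
Condition on $X=x$. Then $\tilde F_i$ is a function of $Z_{\rm r}^{i-1}$. The field $H$ has mean zero and is the gradient of
$$z\mapsto\varphi(x+z)-\langle\bar\psi(x),z\rangle-J|z|^2/2 .$$
It grows at most linearly, because the codebook is finite. Lemma 3 in the Appendix, followed by Cauchy–Schwarz over $x$, gives
$$\sqrt2\,\Xi\le\|\tilde F\|\,\ell_2,\qquad\ell_2^2=\|H\|^2=nJ(1-J)-\|\bar\psi\|^2 .$$

**Combination.** The terms $\|\bar\psi\|^2$ cancel in the sum:
$$\ell_1^2+\ell_2^2\le n(1-J)\Big(1-\frac{1-J}s\Big)\le\frac{ns}4 .$$
Also $\|\bar F\|^2+\|\tilde F\|^2\le nB$. Adding the two estimates and using $\Theta\ge0$,
$$(1+\sqrt2)(\Xi-\Theta)\le\|\bar F\|\ell_1+\|\tilde F\|\ell_2\le\frac n2\sqrt{sB}.$$
Substituting this and (14) into (15) gives the second term of the bound. ∎

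### 3.4. Proof of Theorem 5

**Upper bound.** Let $\rho$ be a maximizer in Theorem 4. We have $C\ge\mathsf C(S)$ and $\mathsf C((1-\rho^2)S)\le\mathsf C(S)-s\rho^2/2$. So the second term of that theorem forces
$$s\rho^2\le(\sqrt2-1)\sqrt{sB}+\rho\sqrt B+B .$$
Thus $\rho^2\le(\sqrt2-1+o(1))\sqrt{B/s}$. The first term then gives
$$G\le\frac{\rho\sqrt{SB}+B/2}{1+S}\le\Big(\sqrt{\sqrt2-1}+o(1)\Big)g(S)B^{3/4}.$$

**Lower bound.** We apply Theorem 1 with a random sign $K$. The sign lets the same relay power both create the surplus of Remark 1 and beamform.

Let $K$ be uniform on $\{\pm1\}$, and let $V_1,V_2$ be i.i.d. $\mathcal N(0,1)$ and independent of $K$. For small $\varepsilon>0$, set
$$X_1=\sqrt P\,V_1,\qquad X_2=K\big(\varepsilon X_1+\sqrt{S-\varepsilon^2P}\,V_2\big),\qquad f=dKY_{{\rm r}1},\qquad d^2=\frac{2B}{1+P}.$$
Put $\vartheta=(1+S)/(2+P+S)$ and $U=\sqrt{1-\vartheta}\,V_1-\sqrt\vartheta\,V_2$. Given $(K,U)$, the pair $(X_1,KX_2)$ is a known vector plus a standard Gaussian multiple of
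$$(v_1,v_2)=\Big(\sqrt{\vartheta P},\ \ \varepsilon\sqrt{\vartheta P}+\sqrt{(1-\vartheta)(S-\varepsilon^2P)}\Big).$$
Given $K$, all variables are jointly Gaussian. Hence
$$R_2=\tfrac12\ln\big((1+P)(1+S)-\varepsilon^2P^2\big)+\mathsf C\Big(v_1^2+\frac{(v_2+dv_1)^2}{1+d^2}\Big)-\mathsf C(v_1^2+v_2^2).\tag{16}$$

The outputs $Y_1$ and $Y_2$ are marginally Gaussian, with variances $1+P$ and
$$M=1+S+2\varepsilon dP+d^2(1+P).$$
Given $K$, their correlation coefficient is $K\varrho$, where $\varrho=(\varepsilon+d)P/\sqrt{(1+P)M}$. Write $h(\mathbf Y)=h(Y_1)+h(Y_2)-I(Y_1;Y_2)$. Lemma 4 in the Appendix then gives
$$R_1\ge\mathsf C(P)+\tfrac12\ln\frac M{1+d^2}-\frac{\varrho^4}{1-\varrho^4}.\tag{17}$$

Let $b=\sqrt{PS/((1+P)(1+S))}$. As $\varepsilon\to0$, the ratio $v_1v_2/(1+v_1^2+v_2^2)$ tends to $b/2$. Fix $\zeta\in(0,1)$ and choose
$$\varepsilon^2P^2=(1-\zeta)(1+P)(1+S)\,bd .$$
Then $d$ has order $B^{1/2}$ and $\varepsilon$ has order $B^{1/4}$. Expanding (16) and (17),
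$$R_2-\mathsf C(P)-\mathsf C(S)=(\zeta+o(1))\frac{bd}2,\qquad R_1-\mathsf C(P)-\mathsf C(S)\ge\frac{\varepsilon dP}{1+S}-O(B).$$
The first expression has order $B^{1/2}$ and the second has order $B^{3/4}$. So for small $B$, Theorem 1 gives
$$G\ge\frac{\varepsilon dP}{2(1+S)}-O(B)=\sqrt{1-\zeta}\,\Big(\frac P{2(1+P)^2}\Big)^{1/4}g(S)B^{3/4}-O(B).$$
Letting $\zeta\to0$ completes the proof. ∎

*Remark 5.* In Theorem 3 with $A=S$, choose $\rho>0$ with $s\rho^2=(1-\zeta)\sqrt{sB}$. Equation (5) gives $\lambda=1+(1+o(1))\sqrt{sB}$. So for small $B$ the minimum defining $T$ is $N/(1+S')=1+O(\sqrt B)$.

In the notation of Lemma 2, take $\mu=\frac12$ and $w=-\sqrt{\eta/2}$. These values are feasible and give $T=1+\sqrt{S'\eta}/(1+S'/2)+O(\eta)$. Hence the required value of $T$ is attained with $\eta=O(B)$. The bound on $e^{2C}$ at this point is $(1-\eta)N$, which allows the gain $\sqrt{1-\zeta}\,g(S)B^{3/4}-O(B)$. So Theorem 3 cannot give a constant below $1$.

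### 3.5. Proof of Proposition 1

(a) Given $U$, the input $X$ is independent of $(V,X_{\rm r})$. Since $A=S$, it follows that $I(X;Y|U,X_{\rm r})=I(X;Y_{\rm r}|U)$. Also $I(U;Y_{\rm r}|V,X_{\rm r})\le I(U;Y_{\rm r})$. Hence the first term in (6) is at most
$$I(X;Y_{\rm r})+I(X;\hat Y|U,X_{\rm r},Y).$$
The first summand is at most $k\mathsf C(S)$. For the second, use data processing, then the constraint, then the independence of $X$ and $X_{\rm r}$ given $V$:
$$I(X;\hat Y|U,X_{\rm r},Y)\le I(\hat Y;Y_{\rm r}|U,X_{\rm r},Y)\le I(X_{\rm r};Y|V)\le I(X_{\rm r};Y|V,X)\le k\mathsf C(B).$$

(b) Let $\Sigma$ be the second moment matrix of $X^n$, and put $M=I+\Sigma$. The relay constraint is $\mathrm{tr}(DMD^{\sf T})\le nB$. The second moment matrix of $Y^n$ is $M+D\Sigma+\Sigma D^{\sf T}+DMD^{\sf T}$. Using $h(Y^n|X^n)\ge h(Z^n)$, the concavity of $\ln\det$, and $M^{-1}\preceq I$, we get
$$2I(X^n;Y^n)\le\ln\det M+2\,\mathrm{tr}\big(D(I-M^{-1})\big)+nB .$$

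Let $m_j\ge1$ be the eigenvalues of $M$. Put $z_j=m_j/(1+S)$ and $W=\sum_j(z_j-1-\ln z_j)$. Since $\sum_jz_j\le n$, we have $\ln\det M\le n\ln(1+S)-W$.

Because $\mathrm{tr}D=0$, we may replace $I$ in the trace by $I/(1+S)$. Cauchy–Schwarz then gives
$$\mathrm{tr}\big(D(I-M^{-1})\big)\le\sqrt{nB}\,\Big(\sum_j\frac{(z_j-1)^2}{m_j^3}\Big)^{1/2}\le\sqrt{2nBW}.$$
The last step uses $z-1-\ln z\ge(z-1)^2/(2\max\{1,z\})$ and $m_j\ge\max\{1,z_j\}$. Finally $2\sqrt{2nBW}-W\le2nB$, so $I(X^n;Y^n)\le n\mathsf C(S)+3nB/2$. ∎

## 4. Conclusion and final remarks

We determined the order of the relaying gain for all Gaussian relay channels whose direct link is above a fixed level. When the two source links are comparable, analog forwarding and decoding reinforce each other. With equal links and a weak relay transmitter, their combination beats the Cover–El Gamal scheme and linear relaying by an unbounded factor.

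We have not determined the capacity exactly, and three gaps remain. The constants in the proof of Theorem 2 are far from optimal. They also degrade as $s_0\to0$, so the theorem does not cover the wideband limit. Finally, the two constants in Theorem 5 do not meet. The proof of Theorem 4 applies the gradient lemma only to the noise-driven part of the relay signal, and a matching use of causality for the other part would narrow this last gap.

## Appendix. Some mathematical preliminaries

**Lemma 3.** *Let $Z\sim\mathcal N(0,I_n)$. Let $L$ be a square-integrable random vector whose coordinate $L_i$ is a function of $Z^{i-1}$. Let $H=\nabla\Phi(Z)$, where $\Phi$ is smooth, $\nabla\Phi$ grows at most linearly, and $\mathrm EH=0$. Then*
$$|\mathrm E\langle L,H\rangle|\le\|L\|\,\|H\|/\sqrt2 .$$

*Proof.* Expand $\Phi=\sum_kc_kh_k$ in orthonormal Hermite polynomials, indexed by $k\in\mathbb Z_{\ge0}^n$, and write $|k|=\sum_ik_i$. Since $\partial_ih_k=\sqrt{k_i}\,h_{k-e_i}$, we have $\|H\|^2=\sum_k|k|c_k^2$. The condition $\mathrm EH=0$ says that $c_k=0$ when $|k|=1$.

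The conditional expectation $\mathrm E[H_i|Z^{i-1}]$ keeps exactly the terms with $k_i=1$ and $k_j=0$ for all $j>i$. Each $k$ is kept for at most one $i$. Hence
$$\sum_i\mathrm E\big(\mathrm E[H_i|Z^{i-1}]\big)^2\le\sum_{|k|\ge2}c_k^2\le\tfrac12\|H\|^2 .$$
Now apply Cauchy–Schwarz to $\mathrm E\langle L,H\rangle=\sum_i\mathrm E\big[L_i\,\mathrm E[H_i|Z^{i-1}]\big]$. ∎

**Lemma 4.** *Let $(Y_1,Y_2)$ be an equal mixture of two centered Gaussian pairs with the same variances and with correlation coefficients $\pm\varrho$, where $|\varrho|<1$. Then $I(Y_1;Y_2)\le\varrho^4/(1-\varrho^4)$.*

*Proof.* Normalize the variances to $1$. By Mehler's formula, the joint density relative to the product of the marginals is $\sum_{k\text{ even}}\varrho^kh_k(y_1)h_k(y_2)$. The $\chi^2$-divergence is therefore $\sum_{k=2,4,\ldots}\varrho^{2k}=\varrho^4/(1-\varrho^4)$. It dominates the relative entropy. ∎

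## References

[1] E. C. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, vol. 3, 1971.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[3] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[4] A. El Gamal, M. Mohseni, and S. Zahedi, "Bounds on capacity and minimum energy-per-bit for AWGN relay channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[5] H.-F. Chong, M. Motani, and H. K. Garg, "Generalized backward decoding strategies for the relay channel," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[6] J. Ponniah, "The capacity of the relay channel," arXiv:2609.15709, 2026.

[7] C. H. M. Shiu, "Counterexample to a proposed capacity characterization of the relay channel," arXiv:2609.18727, 2026.

[8] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

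[9] W. Chang, S.-Y. Chung, and Y. H. Lee, "Gaussian relay channel capacity to within a fixed number of bits," arXiv:1011.5065, 2010.

[10] X. Jin and Y.-H. Kim, "The approximate capacity of the MIMO relay channel," arXiv:1509.01931, 2015.

[11] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374, 2016.

[12] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[13] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303, 2018.

[14] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[15] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, vol. 68, 2022; arXiv:2101.11139.

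[16] A. El Gamal, N. Hassanpour, and J. Mammen, "Relay networks with delays," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[17] M. N. Khormuji and M. Skoglund, "On instantaneous relaying," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[18] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.
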